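# A sharp Hamiltonian intersection bound for two real flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two real flag manifolds $L_0,L_1$ that meet transversally in a complex flag manifold are known to meet in a Weyl group orbit $Wx_0$. We prove that no Hamiltonian deformation lowers this count: $\#(\phi(L_0)\cap L_1)\ge\#(Wx_0)$ whenever $\phi$ is Hamiltonian and the intersection is transverse. The result holds for every pair of real forms and every invariant Kähler form, with no assumption on monotonicity, Maslov numbers or commutation of the involutions. We also show that the intersection of any two real flag manifolds is clean and has total mod 2 Betti number $\#(Wx_0)$. The proof uses Morse theory on path spaces and no holomorphic curves.

## 1. Introduction

### Setting

Let $G$ be a compact connected semisimple Lie group with involutive automorphisms $\theta_0,\theta_1$, which need not commute. Let $K_i$ be the identity component of the fixed group of $\theta_i$, and let $\mathfrak g=\mathfrak k_i\oplus\mathfrak p_i$ be the decomposition into $\pm1$-eigenspaces. Fix an inner product on $\mathfrak g$ invariant under $\mathrm{Ad}(G)$, $\theta_0$ and $\theta_1$. We write $g\cdot x=\mathrm{Ad}(g)x$. Homology has coefficients in $\mathbb F_2$.

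A *complex flag manifold* is a nonzero adjoint orbit $M\subset\mathfrak g$, with the symplectic form
$$\omega_\xi([X,\xi],[Y,\xi])=\langle\xi,[X,Y]\rangle .$$
Suppose that $L_i=M\cap\mathfrak p_i$ is nonempty for $i=0,1$. Then $-\theta_i$ restricts to an anti-symplectic involution of $M$. Its fixed set $L_i$ is a Lagrangian $K_i$-orbit, called a *real flag manifold*. We assume that $M$ spans $\mathfrak g$. This loses nothing, since the span is an ideal invariant under both involutions.

By [IIOST, Lemma 4.1] there is a point $x_0\in L_0\cap L_1$. Choose a maximal abelian subspace $\mathfrak a$ of $\mathfrak p_0\cap\mathfrak p_1$ containing $x_0$. Put $A=\exp\mathfrak a$, $r=\dim\mathfrak a$, and
$$\mathfrak g_\alpha=\{X\in\mathfrak g^{\mathbb C}:[v,X]=i\langle\alpha,v\rangle X\ \text{ for all }v\in\mathfrak a\},\qquad \Sigma=\{\alpha\in\mathfrak a\setminus\{0\}:\mathfrak g_\alpha\ne0\}.$$
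This is Matsuki's root system [Ma], written $\tilde\Sigma$ in [IIOST]. Let $W$ be the group generated by the reflections $s_\alpha$, $\alpha\in\Sigma$, and set
$$N=\#(Wx_0).$$

### Previous results

* Ikawa, Iriyeh, Okuda, Sakai and Tasaki [IIOST] determined when $L_0\cap g\cdot L_1$ is discrete, assuming $\theta_0\theta_1=\theta_1\theta_0$. They showed that it is then congruent to $Wx_0$. Baba, Ikawa and Ohno [BIO] removed the commutativity assumption for simple $G$. These results concern only the motions $g\in G$.
* Iriyeh, Sakai and Tasaki [IST], extending work of Oh, computed the Floer homology of two real forms of minimal Maslov number at least 3 in a monotone Hermitian symmetric space. This gives intersection bounds under Hamiltonian deformations.
* The authors of [IIOST] announced in [Ok] the inequality $\#(\phi(L_0)\cap L_1)\ge N$ for transverse Hamiltonian deformations under three hypotheses: $M$ is Kähler–Einstein, the involutions commute, and both minimal Maslov numbers are at least 3.
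* Bai, Shelukhin, Wang and Xu [BSWX] proved the Arnold–Givental conjecture for all closed symplectic manifolds. Their theorem concerns a single involution. In our setting it gives the bound when $L_0$ and $L_1$ are Hamiltonian isotopic.

### New results

Our main theorem removes all three hypotheses of [Ok].

**Theorem A.** *Let $L_0,L_1$ be any two real flag manifolds in a complex flag manifold $M$. If $\phi$ is a Hamiltonian diffeomorphism of $M$ and $\phi(L_0)$ is transverse to $L_1$, then*
$$\#(\phi(L_0)\cap L_1)\ \ge\ N .$$
*Equality holds for $\phi=\mathrm{Ad}(g)$ for almost every $g\in G$. In particular, no Hamiltonian diffeomorphism displaces $L_0$ from $L_1$.*

The second theorem extends the description in [IIOST, BIO] to all relative positions. Hermann's theorem gives $G=K_0AK_1$, and $L_0\cap (k_0ak_1)\cdot L_1=k_0\cdot(L_0\cap a\cdot L_1)$. So it suffices to consider $a=\exp v\in A$. Put
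$$\mathfrak k^a=\mathfrak k_0\cap a\cdot\mathfrak k_1,\qquad \mathfrak p^a=\mathfrak p_0\cap a\cdot\mathfrak p_1,$$
$$\Sigma_a=\{\alpha\in\Sigma: e^{2i\langle\alpha,v\rangle}\text{ is an eigenvalue of }\theta_0\theta_1\text{ on }\mathfrak g_\alpha\}.$$
Let $K^a$ be the identity component of $K_0\cap aK_1a^{-1}$. Let $W_a\subset W$ be generated by the $s_\alpha$ with $\alpha\in\Sigma_a$.

**Theorem B.** *For every $a\in A$:*

1. *$L_0$ and $a\cdot L_1$ intersect cleanly. The components of the intersection are the orbits $K^a\cdot x$, one for each $W_a$-orbit in $Wx_0$. The intersection spans $\mathfrak p^a$.*
2. *$\dim \mathrm H_*(L_0\cap a\cdot L_1)=N$.*
3. *The intersection is discrete, equivalently transverse, if and only if $\Sigma_a=\emptyset$. It then equals $M\cap\mathfrak a=Wx_0$.*

Part 3 is the result of [IIOST, BIO], here for arbitrary semisimple $G$ and arbitrary involutions. The spanning statement answers a question in the footnote to [BIO, Theorem 2.5].

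A *real form* of a Kähler manifold is a component of the fixed set of an anti-holomorphic involutive isometry.

**Corollary C.** *Let $L_0,L_1$ be transverse real forms of a compact simply connected homogeneous Kähler manifold. Then $\#(\phi(L_0)\cap L_1)\ge\#(L_0\cap L_1)$ for every Hamiltonian diffeomorphism $\phi$ with $\phi(L_0)$ transverse to $L_1$.*

### Method

We lift $\phi$ to $T^*G$ and add a large multiple $Tf$ of a convex bi-invariant Hamiltonian. We then count trajectories from a double coset $K_0bK_1$ to a point $q$. Bott–Samelson theory bounds this count from below. After averaging over $b$ and $q$, the leading term as $T\to\infty$ is an integral of intersection counts over a family of adjoint orbits. Finally we choose $f$ so that this integral concentrates on the single orbit $M$.

Averaging geodesic counts by the area formula is a classical device of Berger–Bott, Gromov and Paternain; see [P]. Bae, Chow and Leung [BCL] related loop spaces of symmetric spaces to the Floer theory of a real flag manifold, using holomorphic quilts.

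## 2. The Hermann action and the proof of Theorem B

### 2.1. The symmetric pair at a point of $A$

The group $A$ is a torus. Indeed, both involutions invert its closure, so the Lie algebra of the closure is an abelian subspace of $\mathfrak p_0\cap\mathfrak p_1$ containing $\mathfrak a$.

For $a=\exp v\in A$ put $\theta_1^a=\mathrm{Ad}(a)\theta_1\mathrm{Ad}(a)^{-1}=\theta_1\mathrm{Ad}(a^{-2})$. The fixed algebra of $\theta_0\theta_1^a$ is $\mathfrak k^a\oplus\mathfrak p^a$, a compact Lie algebra with involution $\theta_0$.

If $X\in\mathfrak p^a$ commutes with $\mathfrak a$, then $X=a^{-1}\cdot X\in\mathfrak p_0\cap\mathfrak p_1$, so $X\in\mathfrak a$. Thus $\mathfrak a$ is maximal abelian in $\mathfrak p^a$. On $\mathfrak g_\alpha$ we have $\theta_0\theta_1^a=e^{-2i\langle\alpha,v\rangle}\theta_0\theta_1$, so the restricted root system of this symmetric pair is $\Sigma_a$.

The standard theory of symmetric pairs [Hel, Chapters V and VII] gives the following facts.

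* We have $\mathfrak p^a=K^a\cdot\mathfrak a$, and $(K^a\cdot x)\cap\mathfrak a=W_ax$ for $x\in\mathfrak a$.
* Every element of $W_a$ is induced by an element of $K^a$.
* We have $\mathfrak p^a=\mathfrak a$ if and only if $\Sigma_a=\emptyset$.

We also use the classical formula [BS, DKV]
$$\dim\mathrm H_*(K^a\cdot x)=\#(W_ax)\qquad(x\in\mathfrak a).\tag{1}$$

### 2.2. The action on $G$

The group $U=K_0\times K_1$ acts isometrically on $G$ by $(k_0,k_1)g=k_0gk_1^{-1}$. We identify tangent and cotangent spaces of $G$ with $\mathfrak g$ by right translation and the inner product.

The orbit $O_a=K_0aK_1$ has tangent space $\mathfrak k_0+a\cdot\mathfrak k_1$ and normal space $\mathfrak p^a\supset\mathfrak a$ at $a\in A$. By Hermann's theorem [Her, Theorem 2.2], $G=K_0AK_1$. So the flat totally geodesic torus $A$ meets every orbit, always orthogonally. In other words, the action is *hyperpolar*.

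Let $U_A\subset U$ be the stabilizer of the set $A$, and let $Z$ be its pointwise stabilizer. Put
$$\Gamma=U_A/Z,\qquad Y=U/Z.$$
The Lie algebra of $U_A$ generates vector fields that are both tangent and normal to $A$, hence zero on $A$. Therefore $\Gamma$ is finite.

If $(n_0,n_1)\in U_A$, then $n_0an_0^{-1}=(n_0an_1^{-1})(n_0n_1^{-1})^{-1}$. So $n_0$ normalizes $A$, and it centralizes $A$ when $(n_0,n_1)\in Z$. Hence for $x\in\mathfrak a$, $w=(n_0,n_1)Z\in\Gamma$ and $y=(k_0,k_1)Z\in Y$ we may define
$$w\cdot x=n_0\cdot x\in\mathfrak a,\qquad y\cdot x=k_0\cdot x\in\mathfrak p_0 .$$
Finally define the smooth surjection
$$\pi:Y\times A\to G,\qquad \pi((k_0,k_1)Z,a)=k_0ak_1^{-1}.$$
It is invariant under the free action $(y,a)\mapsto(yw,w^{-1}a)$ of $\Gamma$.

The next lemma is standard for polar actions.

**Lemma 1.** *There is a $\Gamma$-invariant open set $A^\circ\subset A$ of full measure with the following properties.*

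1. *For $b\in A^\circ$, the isotropy group of $b$ in $U$ is $Z$, and $\mathfrak p^b=\mathfrak a$.*
2. *The set $G^\circ=\pi(Y\times A^\circ)$ has full measure in $G$. Over $G^\circ$, the map $\pi$ is a local diffeomorphism, and each fibre is a single $\Gamma$-orbit.*

*Proof.* The set $A'=\{a:\mathfrak p^a=\mathfrak a\}=\{a:\Sigma_a=\emptyset\}$ is the complement of finitely many level sets of nontrivial characters. It consists of the points whose orbit has codimension $r$, so it is $\Gamma$-invariant.

Suppose $k\in U$ sends $b\in A'$ into $A$. It sends the normal space $T_bA$ of the orbit onto the normal space at $kb$. The latter contains $T_{kb}A$ and has the same dimension, so it equals $T_{kb}A$. Since $A$ is compact, connected and totally geodesic, $k\in U_A$.

Obtain $A^\circ$ from $A'$ by deleting the fixed points of the nontrivial elements of $\Gamma$. These form a closed null set. Part 1 and the description of the fibres now follow.

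At a point of $Y\times A^\circ$, the differential of $\pi$ maps the two factors isomorphically onto the tangent and normal spaces of the orbit. In particular $\dim(Y\times A)=\dim G$, so $\pi(Y\times(A\setminus A^\circ))$ is null. ∎

Let $h(v)=\max_{\xi\in M}\langle\xi,v\rangle$, for $v\in\mathfrak g$, be the support function of $M$.

**Lemma 2.**

1. *For $v\in\mathfrak a$ we have $h(v)=\max_{x\in Wx_0}\langle x,v\rangle$.*
2. *$M\cap\mathfrak a=Wx_0=\Gamma\cdot x_0$.*
3. *$h(v)>0$ for all $v\neq0$, and $Wx_0$ spans $\mathfrak a$.*

*Proof.* The eigenvalues of $\theta_0\theta_1$ have modulus one, so each $\alpha\in\Sigma$ lies in some $\Sigma_a$. Choose $k\in K^a$ inducing $s_\alpha$. Then $(k,a^{-1}ka)\in U$ sends $\exp(x)a$ to $\exp(s_\alpha x)a$ for $x\in\mathfrak a$. Hence every element of $W$ is induced by an element of $\Gamma$. In particular $W$ is finite, and
$$Wx_0\subset\Gamma\cdot x_0\subset M\cap\mathfrak a .$$

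(1) Choose $x\in Wx_0$ maximizing $\langle x,v\rangle$. Comparison with $s_\alpha x$ gives $\langle\alpha,x\rangle\langle\alpha,v\rangle\ge0$ for all $\alpha\in\Sigma$.

Let $\mathfrak t\supset\mathfrak a$ be maximal abelian in $\mathfrak g$. Each root of $\mathfrak t$ restricts on $\mathfrak a$ to an element of $\Sigma\cup\{0\}$. So no root takes strictly opposite signs on $x$ and $v$, and any closed Weyl chamber of $\mathfrak t$ containing $x+v$ contains both $x$ and $v$. For two vectors in a common closed chamber, $\langle g\cdot x,v\rangle\le\langle x,v\rangle$ for all $g\in G$, for instance by Kostant's convexity theorem. This proves (1).

(2) Let $x'\in M\cap\mathfrak a$. All points of $M$ have the same norm, so (1) gives $|x'|^2=h(x')=\langle x,x'\rangle$ for some $x\in Wx_0$. This forces $x'=x$.

(3) The barycentre of $M$ is $\mathrm{Ad}(G)$-invariant, hence zero. If $h(v)\le0$, then $\langle\cdot,v\rangle$ must therefore vanish on $M$, and so $v=0$. The spanning claim follows from (1). ∎

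**Proof of Theorem B.** By §2.1 and Lemma 2,
$$L_0\cap a\cdot L_1=M\cap\mathfrak p^a=K^a\cdot(M\cap\mathfrak a)=K^a\cdot Wx_0 .$$
The $K^a$-orbits in this set are compact and connected, and they correspond to the $W_a$-orbits in $Wx_0$. The span of the set is $K^a$-invariant and contains $\mathfrak a$, so it is $\mathfrak p^a$.

Let $x$ be a point of the intersection. Then
$$T_xL_0\cap T_x(a\cdot L_1)=[\mathfrak g,x]\cap\mathfrak p^a\supset[\mathfrak k^a,x].$$
Suppose $X\in[\mathfrak g,x]\cap\mathfrak p^a$ is orthogonal to $[\mathfrak k^a,x]$. Then $[x,X]\in\mathfrak k^a$ is orthogonal to $\mathfrak k^a$, so $[x,X]=0$. Hence $X\perp[\mathfrak g,x]$, and $X=0$. The inclusion is thus an equality, and the intersection is clean. This proves part 1. Part 2 follows by summing formula (1) over the components.

A clean intersection of Lagrangians is transverse exactly when it is discrete. If $\Sigma_a=\emptyset$, the intersection is $M\cap\mathfrak a=Wx_0$. Conversely, if it is discrete, each $K^a\cdot x$ is a point, so the intersection lies in $\mathfrak a$. Taking spans gives $\mathfrak p^a=\mathfrak a$, that is, $\Sigma_a=\emptyset$. ∎

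## 3. Two results from Morse theory

Call a smooth family $\lambda_t:\mathfrak g\to\mathbb R$, $t\in[0,1]$, *quadratically convex* if $c^{-1}\le\operatorname{Hess}\lambda_t\le c$ everywhere, for some constant $c>0$. The Legendre transform
$$\lambda_t^*(\xi)=\max_\eta\big(\langle\xi,\eta\rangle-\lambda_t(\eta)\big)$$
is an involution of this class, and $\nabla\lambda_t^*=(\nabla\lambda_t)^{-1}$.

Let $O\subset G$ be a closed submanifold and let $q\in G$. Let $P=P(O,q)$ be the manifold of paths $\gamma:[0,1]\to G$ of Sobolev class $H^1$ with $\gamma(0)\in O$ and $\gamma(1)=q$. For quadratically convex $\lambda$, put
$$S(\gamma)=\int_0^1\lambda_t(\dot\gamma\gamma^{-1})\,dt .$$
In a chart the Lagrangian is $\lambda_t(\Theta(z)\dot z)$, with $\Theta$ a smooth invertible matrix. Its second derivatives in $(\dot z,\dot z)$, $(z,\dot z)$ and $(z,z)$ are $O(1)$, $O(1+|\dot z|)$ and $O(1+|\dot z|^2)$ respectively, and the first is uniformly positive definite. These are conditions (L1) and (L2) of Abbondandolo and Schwarz, whose results give the following.

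**Fact I** ([AS, §§2–4]). *The functional $S$ is $C^1$. At each critical point its second Gateaux differential, the Hessian, is Fredholm and has finite index. Suppose all critical points are nondegenerate. Then each sublevel contains finitely many of them, and they form a basis of a chain complex $C_*$ graded by the index. The critical points with $S<c$ span a subcomplex $C_*^{<c}$, and the map $\mathrm H_*(C^{<c})\to\mathrm H_*(C)$ is isomorphic to $\mathrm H_*(\{S<c\})\to\mathrm H_*(P)$.*

Hyperpolar actions are variationally complete by Conlon's theorem. The theorem of Bott and Samelson therefore applies to the action of $U$ on $G$.

**Fact II** ([BS], [C]; see also [Go, Theorems 3.1.1 and 3.1.2]). *For $b\in A^\circ$ and $q\in G^\circ$, the energy $\int_0^1|\dot\gamma|^2dt$ is a perfect Morse function on $P=P(O_b,q)$. That is, it has exactly $\dim\mathrm H_k(P)$ critical points of index $k$.*

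These Betti numbers are finite. Indeed, $P$ fibres over the compact manifold $O_b$ with fibre homotopy equivalent to $\Omega G$. As $\pi_1G$ is finite, $\Omega G$ has finite-dimensional homology in each degree.

## 4. Counting perturbed geodesics

Let $\phi$ be the time-one map of a Hamiltonian on $M$. Extend this Hamiltonian to a smooth compactly supported function $H:[0,1]\times\mathfrak g\to\mathbb R$. Let $\phi_t$ be the flow on $\mathfrak g$ of
$$\dot\xi=[\nabla H_t(\xi),\xi].$$
On $M$ we have $\omega([\nabla H_t,\xi],[X,\xi])=\langle\nabla H_t,[X,\xi]\rangle$. So $\phi_t$ restricts to the given Hamiltonian flow, and $\phi_1|_M=\phi$.

Define smooth maps $u_t:\mathfrak g\to G$ by
$$\dot u_t(\xi)\,u_t(\xi)^{-1}=\nabla H_t(\phi_t(\xi)),\qquad u_0(\xi)=e .$$
Then $\phi_t(\xi)=u_t(\xi)\cdot\xi$, since both sides solve the same linear differential equation. For $x\in\mathfrak a$ define
$$F_x:Y\times A\to G,\qquad F_x(y,a)=u_1(y\cdot x)\,\pi(y,a).\tag{2}$$
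This is a smooth family of maps between closed manifolds of equal dimension. The family is smooth on all of $\mathfrak a$, including the walls of the Weyl chambers.

Fix a constant $C$ that bounds both $|H_t(\xi)|$ and $|\langle\xi,\nabla H_t(\xi)\rangle-H_t(\xi)|$.

Call $\ell:\mathfrak g\to\mathbb R$ *admissible* if it is quadratically convex, $\mathrm{Ad}(G)$-invariant, and satisfies $\nabla\ell(\mathfrak a)\subset\mathfrak a$. In that case $\nabla\ell|_{\mathfrak a}$ is the gradient of $\ell|_{\mathfrak a}$, and hence is a diffeomorphism of $\mathfrak a$.

Fix an admissible $\ell$ and put $f=\ell^*$. For all sufficiently large $T$, the family
$$\mathcal H_t=Tf+H_t$$
is quadratically convex. For such $T$, let $S$ be the action functional of $\lambda_t=\mathcal H_t^*$. Let $S^0$ be the action functional of $(Tf)^*(\eta)=T\ell(\eta/T)$. The definition of the Legendre transform gives
$$|S-S^0|\le C.\tag{3}$$

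For $b\in A$ define maps $E_b,E_b^0:Y\times\mathfrak a\to G$ by
$$E_b(y,v)=F_{\nabla\ell(v)}\big(y,\exp(Tv)b\big),\qquad E^0_b(y,v)=\pi\big(y,\exp(Tv)b\big).$$

**Lemma 3.** *Let $b\in A^\circ$ and $q\in G$. The critical points of $S$ on $P(O_b,q)$ correspond bijectively to the points $(y,v)\in E_b^{-1}(q)$. The critical point $\gamma$ corresponding to $(y,v)$ is nondegenerate if $dE_b(y,v)$ is invertible, and it satisfies*
$$|S(\gamma)-T\ell(v)|\le C.\tag{4}$$
*The same holds for $S^0$ and $E_b^0$. In that case $\gamma(t)=\pi(y,\exp(tTv)b)$ and $S^0(\gamma)=T\ell(v)$.*

*Proof.* Put $\eta=\dot\gamma\gamma^{-1}$ and $\xi=\nabla\lambda_t(\eta)$. A variation $\delta\gamma=\zeta\gamma$ gives $\delta\eta=\dot\zeta+[\zeta,\eta]$. Integrating by parts, we find that the critical points are the solutions of
$$\dot\gamma\gamma^{-1}=\nabla\mathcal H_t(\xi),\qquad\dot\xi=[\nabla\mathcal H_t(\xi),\xi]\tag{5}$$
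for which $(\gamma(0),\xi(0))$ lies in the normal bundle of $O_b$ and $\gamma(1)=q$.

By Lemma 1, this normal bundle is parametrized diffeomorphically by
$$Y\times\mathfrak a\ni(y,v)\longmapsto(\pi(y,b),\xi_0),\qquad\xi_0=y\cdot\nabla\ell(v).$$
Invariance of $f$ implies that $\nabla f$ is equivariant and that $[\nabla f(\xi),\xi]=0$. In particular $\nabla f(\xi_0)=y\cdot v$. The solution of (5) with these initial data is
$$\xi(t)=\phi_t(\xi_0),\qquad\gamma(t)=u_t(\xi_0)\,\pi(y,\exp(tTv)b).$$
The second equation of (5) is immediate, and the first follows from
$$\dot\gamma\gamma^{-1}=\nabla H_t(\xi(t))+T\,u_t(\xi_0)\cdot\nabla f(\xi_0)=\nabla H_t(\xi(t))+T\nabla f(\xi(t)).$$
Thus $\gamma(1)=E_b(y,v)$, which gives the bijection.

The kernel of the Hessian consists of the Jacobi fields satisfying the linearized boundary conditions. These are the solutions of the linearization of (5) that start tangent to the normal bundle and whose $G$-component vanishes at $t=1$. They correspond to $\ker dE_b(y,v)$.

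Finally, along the solution,
$$\lambda_t(\eta)=\langle\xi,\nabla\mathcal H_t(\xi)\rangle-\mathcal H_t(\xi)=T\ell(\nabla f(\xi))+\langle\xi,\nabla H_t(\xi)\rangle-H_t(\xi).$$
The vector $\nabla f(\xi(t))$ is conjugate to $v$, which proves (4). The last assertions are the case $H=0$. ∎

**Proposition 4.** *Let $b\in A^\circ$, and let $q\in G^\circ$ be a regular value of $E_b$. Then*
$$\#\{(y,v)\in E_b^{-1}(q):\ell(v)<1+2C/T\}\ \ge\ \#\{(y,v)\in (E^0_b)^{-1}(q):\ell(v)<1\}.$$

*Proof.* Put $P=P(O_b,q)$. We first show that $S^0$ is perfect.

The functions $\ell_s=(1-s)\ell+\frac s2|\cdot|^2$, $s\in[0,1]$, are admissible. Let $S^0_s$ be the action functional of $T\ell_s(\eta/T)$. The map $E_b^0$ does not depend on $s$, and $q$ is a regular value of it by Lemma 1. By Lemma 3, all the functionals $S_s^0$ have the same critical paths, and these are nondegenerate.

At each critical path, the Hessian of $S_s^0$ depends affinely on $s$. It is represented by an invertible self-adjoint operator of finite index, so the index is independent of $s$.

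Now $S_1^0$ is a positive multiple of the energy. By Fact II, $S^0=S^0_0$ has exactly $\dim\mathrm H_k(P)<\infty$ critical points of index $k$, for every $k$. Its Morse complex therefore has zero differential.

It follows from Fact I that the rank of
$$\mathrm H_*(\{S^0<T\})\longrightarrow\mathrm H_*(P)$$
is the number of critical points with $S^0<T$. This number is the right side of the claimed inequality.

By (3), the map factors through $\mathrm H_*(\{S<T+C\})$. All critical points of $S$ are nondegenerate, so the dimension of this space is at most the number of critical points with $S<T+C$. By (4), each such point has $T\ell(v)<T+2C$. ∎

## 5. Averaging and concentration

Give $G$, $A$ and $\mathfrak a$ the metrics induced by the inner product, and give $Y$ any Riemannian metric. Let $\rho\ge0$ be a continuous function on $G$ with $\int_G\rho=1$. Put
$$J(y,a,x)=\rho(F_x(y,a))\,|\det dF_x(y,a)|$$
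and
$$I(x)=\int_{Y\times A}J(y,a,x)\,dy\,da=\int_G\rho(q)\,\#F_x^{-1}(q)\,dq .\tag{6}$$
The second equality is the area formula.

The first expression shows that $I$ is continuous on all of $\mathfrak a$. For $w\in\Gamma$, definition (2) gives $F_{w\cdot x}(y,a)=F_x(yw,w^{-1}a)$. The second expression then shows that $I$ is $\Gamma$-invariant. By Lemma 2, $I$ is constant on $Wx_0$.

**Proposition 5.** *Let $\ell$ be admissible, and put $B=\{v\in\mathfrak a:\ell(v)<1\}$. Then*
$$\int_BI(\nabla\ell(v))\,dv\ \ge\ |\Gamma|\operatorname{vol}(B).$$

*Proof.* Put $B_T=\{v\in\mathfrak a:\ell(v)<1+2C/T\}$. For $T\ge1$ these sets lie in a fixed compact set.

Fix a large $T$ and $b\in A^\circ$. By Sard's theorem and Lemma 1, Proposition 4 applies to almost every $q$. Multiplying by $\rho(q)$ and integrating gives
$$\int_{Y\times B_T}\rho(E_b)\,|\det dE_b|\ \ge\ \int_{Y\times B}\rho(E_b^0)\,|\det dE^0_b| .\tag{7}$$

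Regard $F$ as a function of $(y,a,x)$. By the chain rule,
$$dE_b(\delta y,\delta v)=\partial_yF\,\delta y+\big(T\,\partial_aF+\partial_xF\circ\operatorname{Hess}(\ell|_{\mathfrak a})(v)\big)\delta v .$$
Factoring $T$ out of the last $r$ columns, we get
$$\rho(E_b)\,|\det dE_b|=T^r\Big(J\big(y,\exp(Tv)b,\nabla\ell(v)\big)+O(T^{-1})\Big).$$
The error is uniform in $y\in Y$, $b\in A$ and $v\in B_T$, because the derivatives of $F$ are evaluated on a fixed compact set.

Now integrate (7) over $b$. Since $A^\circ$ has full measure and the measure on $A$ is translation invariant, the left side becomes
$$T^r\Big(\int_{B_T}I(\nabla\ell(v))\,dv+O(T^{-1})\Big).$$
On the right side, the same computation has $\pi$ in place of $F_x$ and no error term. Almost every fibre of $\pi$ has $|\Gamma|$ points, so the right side becomes $T^r|\Gamma|\operatorname{vol}(B)$.

Divide by $T^r$ and let $T\to\infty$. The set $\{v\in\mathfrak a:\ell(v)=1\}$ is null by strict convexity, so the claim follows. ∎

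**Proposition 6.** *$I(x_0)\ge|\Gamma|$.*

*Proof.* For $0<\varepsilon\le1$, let $\chi_\varepsilon\geq 0$ be a smooth radial function on $\mathfrak g$ of integral one, supported in the ball of radius $\varepsilon$. Put
$$\ell_\varepsilon(v)=(h*\chi_\varepsilon)(v)+\tfrac\varepsilon2|v|^2 .$$

*Admissibility.* The function $h$ is convex and $|x_0|$-Lipschitz. Hence $h*\chi_\varepsilon$ is smooth and convex with bounded Hessian, and $\ell_\varepsilon$ is quadratically convex.

The function $\ell_\varepsilon$ is invariant under every linear isometry preserving $M$. These include $\mathrm{Ad}(G)$, $-\theta_0$ and $-\theta_1$. A vector $v\in\mathfrak a$ is fixed by $-\theta_0$, $-\theta_1$ and $\mathrm{Ad}(A)$, so the same is true of $\nabla\ell_\varepsilon(v)$. Thus $\nabla\ell_\varepsilon(v)$ lies in $\mathfrak p_0\cap\mathfrak p_1$ and commutes with $\mathfrak a$. By maximality it lies in $\mathfrak a$. So $\ell_\varepsilon$ is admissible.

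*The sublevel sets.* Jensen's inequality gives $\ell_\varepsilon\ge h$, and $\ell_\varepsilon\to h$ locally uniformly as $\varepsilon\to0$. The set $D=\{v\in\mathfrak a:h(v)<1\}$ is open and nonempty, and it is bounded by Lemma 2(3). The sets $D_\varepsilon=\{v\in\mathfrak a:\ell_\varepsilon(v)<1\}$ lie in $D$, and their indicator functions converge pointwise to that of $D$.

*The gradients.* By Lemma 2(1), for $v\in\mathfrak a$ outside finitely many hyperplanes, $h|_{\mathfrak a}$ is linear near $v$ with gradient some $x(v)\in Wx_0$. For $z\in\mathfrak a$ and a fixed small $s>0$, convexity gives
$$\langle\nabla\ell_\varepsilon(v),z\rangle\le\frac{\ell_\varepsilon(v+sz)-\ell_\varepsilon(v)}s\ \xrightarrow[\varepsilon\to0]{}\ \langle x(v),z\rangle .$$
Applying this to $\pm z$ shows that $\nabla\ell_\varepsilon(v)\to x(v)$. Hence $I(\nabla\ell_\varepsilon(v))\to I(x_0)$ for almost every $v\in\mathfrak a$. Also $|\nabla\ell_\varepsilon(v)|\le|x_0|+|v|$, so these functions are uniformly bounded on $D$.

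Apply Proposition 5 to $\ell_\varepsilon$ and let $\varepsilon\to0$. The function $I$ does not depend on $\varepsilon$, and dominated convergence gives $I(x_0)\operatorname{vol}(D)\ge|\Gamma|\operatorname{vol}(D)$. ∎

## 6. Proofs of Theorem A and Corollary C

Let $\Gamma_0=\{w\in\Gamma:w\cdot x_0=x_0\}$. By Lemma 2(2), $N=|\Gamma|/|\Gamma_0|$.

**Lemma 7.** *For almost every $q\in G$,*
$$\#F_{x_0}^{-1}(q)\le|\Gamma_0|\cdot\#(\phi(L_0)\cap q\cdot L_1).$$

*Proof.* Suppose $F_{x_0}(y,a)=q$, with $y=(k_0,k_1)Z$. Put $\xi=y\cdot x_0\in L_0$. Then $u_1(\xi)k_0=qk_1a^{-1}$, so
$$\phi(\xi)=(u_1(\xi)k_0)\cdot x_0=(qk_1)\cdot x_0\in q\cdot L_1 .$$
Thus $(y,a)\mapsto\phi(y\cdot x_0)$ maps $F_{x_0}^{-1}(q)$ into $\phi(L_0)\cap q\cdot L_1$.

Take $q$ outside the null set $F_{x_0}(Y\times(A\setminus A^\circ))$. Suppose that $(y,a)$ and $(y',a')$ in $F_{x_0}^{-1}(q)$ have the same image. Then $y\cdot x_0=y'\cdot x_0=\xi$, and
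$$\pi(y,a)=u_1(\xi)^{-1}q=\pi(y',a').$$
Since $a\in A^\circ$, Lemma 1 gives $(y',a')=(yw,w^{-1}a)$ for some $w\in\Gamma$. The equality $y'\cdot x_0=y\cdot x_0$ forces $w\in\Gamma_0$. So each fibre of our map has at most $|\Gamma_0|$ points. ∎

**Proof of Theorem A.** Suppose $\phi(L_0)$ meets $L_1$ transversally in $n\ge0$ points. By compactness and transversality, $\#(\phi(L_0)\cap q\cdot L_1)=n$ for all $q$ in a neighbourhood of $e$. Choose $\rho$ supported in this neighbourhood. Proposition 6, formula (6) and Lemma 7 give
$$|\Gamma|\le I(x_0)=\int_G\rho(q)\,\#F_{x_0}^{-1}(q)\,dq\le|\Gamma_0|\,n .$$
Hence $n\ge N$. An empty intersection is transverse, so it cannot occur. Finally, by Theorem B(3), $g\cdot L_0$ meets $L_1$ transversally in exactly $N$ points whenever $g^{-1}\in G^\circ$. ∎

**Proof of Corollary C.** Let $X$ be the Kähler manifold, which we may assume is not a point. Let $G$ be the identity component of its group of holomorphic isometries. This compact group acts transitively and effectively. Since $X$ is simply connected, the action has an equivariant moment map $\mu$.

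The Hamiltonian of a central element of $\mathfrak g$ is $G$-invariant, hence constant. So $G$ is semisimple and $\mu$ is unique. Identify $\mathfrak g^*$ with $\mathfrak g$ by the negative of the Killing form. Then $\mu$ is a symplectic covering of an adjoint orbit $M$. It is a symplectomorphism because $M$ is simply connected.

Let $\tau_i$ be the involution defining $L_i$, and put $\theta_i(g)=\tau_ig\tau_i$. Since $\tau_i$ is anti-symplectic, $-\theta_i\circ\mu\circ\tau_i$ is again an equivariant moment map, so it equals $\mu$. Thus $\mu$ identifies the fixed set of $\tau_i$ with the connected set $M\cap\mathfrak p_i$, and $L_i$ is a real flag manifold. Theorem B gives $\#(L_0\cap L_1)=N$, and Theorem A applies. ∎

## 7. Examples

**Real and quaternionic flags.** Let $n=n_1+\dots+n_s$ with $s\ge2$. Let $M$ be an adjoint orbit of $SU(2n)$ whose distinct eigenvalues have multiplicities $2n_1,\dots,2n_s$. It contains a manifold $L_0$ of real flags in $\mathbb R^{2n}$ and a manifold $L_1$ of quaternionic flags in $\mathbb H^n$. Here $\Sigma$ has type $A_{n-1}$ [IIOST, §5.1]. Theorem A gives the sharp bound
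$$\#(\phi(L_0)\cap L_1)\ge\frac{n!}{n_1!\cdots n_s!}$$
for transverse Hamiltonian deformations, for every choice of eigenvalues. When $s\ge3$ and the eigenvalues are generic, $M$ is not monotone.

**Triality.** Let $G=\mathrm{Spin}(8)$, and let $\mathfrak t$ be the Lie algebra of a maximal torus. Let $c$ be a Chevalley involution, equal to $-1$ on $\mathfrak t$ and commuting with the group $S_3$ of diagram automorphisms. Take distinct transpositions $\sigma_0,\sigma_1\in S_3$ and put $\theta_i=c\sigma_i$. The product $\theta_0\theta_1$ has order three in $\mathrm{Out}(G)$, so the involutions cannot be made to commute by inner conjugation.

Here we may take $\mathfrak a=\mathfrak t^{S_3}$, and $\Sigma$ has type $G_2$. For regular $x_0\in\mathfrak a$, each $L_i$ has total Betti number $|W(B_3)|=48$. By Theorem A, the minimal number of transverse intersection points of $\phi(L_0)$ and $L_1$ is exactly $|W(G_2)|=12$.
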